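\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb, hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sz}{\mathcal{S}_0}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Inverse scattering without gauge invariance]{The scattering map determines the nonlinearity without gauge invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the small-data scattering map for $i\partial_tu+\Delta u=F(t,x,u)$ determines $F$ in every dimension $d$, with no assumption of gauge invariance. The nonlinearity may vanish at $u=0$ to any order above the Strauss exponent, and it may grow arbitrarily fast if $d\leq3$ or if it is smooth. The Born approximation does not suffice for this: we show that its kernel consists exactly of the antiholomorphic functions of $u$. The missing part of $F$ is determined by the second and third terms of the Born series. For gauge-invariant $F(u)$ and $d\leq 2$, we treat the whole short-range regime.
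\end{abstract}

\maketitle

\section{Introduction}

We study the inverse scattering problem for
\begin{equation}\label{nls}
i\partial_t u+\Delta u=F(t,x,u),\quad (t,x)\in\R\times\R^d,\quad d\geq1,
\end{equation}
in which the function $F$ is to be found. We do not assume gauge invariance, that is, the identity $F(t,x,e^{i\vartheta}u)=e^{i\vartheta}F(t,x,u)$ for $\vartheta\in\R$.

Our hypotheses concern only size and regularity. Let $p_*=p_*(d)$ be the positive root of $dp^2+(d-2)p=4$, so that $1+p_*$ is the Strauss exponent. One has $\frac2d<p_*<\frac4d$, with $p_*(2)=\sqrt2$ and $p_*(3)=1$.

\begin{definition}[Admissible]\label{D:adm}
Let $F:\R\times\R^d\times\C\to\C$ be continuous, locally Lipschitz in $(x,u)$, and zero at $u=0$. Write $[F]=|F_u|+|F_{\bar u}|+|u|^{-1}|\nabla_xF|$. We say that $F$ is \emph{admissible} if there is $p>p_*$ such that for every $M$,
\begin{equation}\label{vanish}
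[F]\lesssim_M|u|^p\qtq{for}|u|\leq M,
\end{equation}
and $F$ is of one of the following \emph{types}:
\begin{itemize}
\item[(A)] $d\leq3$;
\item[(B)] $d\geq4$, and $[F]\lesssim|u|^{\frac4{d-2}}$ for $|u|\geq1$;
\item[(C)] $d\geq4$, and $F$ is smooth in $(x,u)$, with each derivative bounded on each set $\{|u|\leq M\}$.
\end{itemize}
All bounds are required to be uniform in $(t,x)$.
\end{definition}

In two dimensions, for example, $|u|^{5/2}$, $(\operatorname{Re}u)^3$, $\bar u^3e^{\bar u}$, and $(e^{|u|^2}-1)u$ are admissible.

By a \emph{scattering solution} we mean a global solution of \eqref{nls} with the customary space-time bounds; see Definition~\ref{D:sol}. The direct theory that we need is the following.

\begin{theorem}[Small data scattering]\label{T:scat}
Let $F$ be admissible. Each $u_-\in L^2$ is the incoming state of at most one scattering solution $u$, and for this solution there is $u_+\in L^2$ with
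\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{L^2}=0.
\]
The solution exists for all $u_-$ in a neighborhood of zero in the Schwartz space. It also exists for
\begin{equation}\label{data}
u_-=e^{-it_0\Delta}\bigl[\varphi\bigl(\tfrac{\cdot-x_0}{\sqrt\eps}\bigr)\bigr],\qquad 0<\eps\leq\eps_0,
\end{equation}
where $(t_0,x_0)$ is arbitrary, $\varphi$ ranges over any bounded set of Schwartz functions, and $\eps_0$ depends only on $F$ and on that set.
\end{theorem}

The \emph{scattering map} is $S_F:u_-\mapsto u_+$, defined wherever the solution exists. The \emph{wave operator} $\Omega_F:u(0)\mapsto u_+$ is the scattering map of $1_{\{t>0\}}F$. We say that two such maps \emph{agree near zero in $H^s$} if, for some $\eta>0$, they coincide on all Schwartz functions in their common domain whose $H^s$ norm is less than $\eta$.

\begin{theorem}[Scattering determines the nonlinearity]\label{T}
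Let $F$ and $\tilde F$ be admissible and of the same type, and let $0\leq s<\frac d2$. If $S_F$ and $S_{\tilde F}$ agree near zero in $H^s$, then $F=\tilde F$. If $\Omega_F$ and $\Omega_{\tilde F}$ agree near zero in $H^s$, then $F=\tilde F$ for $t\geq0$.
\end{theorem}

The statement is false for $s>\frac d2$. Indeed, small data then generate free solutions that are pointwise small, and these cannot detect a nonlinearity supported in $\{|u|\geq1\}$.

The closest earlier results are due to Killip, Murphy, and Visan. In \cite{KMV1} they proved uniqueness for $F=h(|u|^2)u$ in two dimensions, with $F$ at least cubic at the origin and of polynomial growth. In \cite{KMV2} they treated $F=\rho(t,x,|u|^2)u$ with $\rho$ real in all dimensions, for powers between the mass-critical and energy-critical ones. Both proofs rest on a deconvolution argument; see \cite{HKV} for the wave equation. Other works assume analyticity \cite{MS, CG}, recover the coefficient in $a(x)|u|^pu$ \cite{St74, Weder, Wat, Mur, MZ, Sun, CaGo}, or recover a Hartree kernel \cite{CKMV}.

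Theorem~\ref{T} contains the main theorems of \cite{KMV1, KMV2}: the nonlinearities there are admissible with $p=\frac4d$, and the solutions constructed there are scattering solutions in our sense. It removes gauge invariance, lowers the threshold from $p\geq\frac4d$ to $p>p_*$, and removes every growth condition in types (A) and (C). The Strauss exponent is a natural boundary in this generality; non-scattering results below it are given in \cite{MiSo}. For gauge-invariant $F(u)$ with $d\leq2$, which includes the setting of \cite{KMV1}, Theorem~\ref{T:gauge} reaches the optimal ranges $p>\frac2d$ and $s\leq\frac d2$. We do not settle the endpoint $s=\frac d2$ without gauge invariance, nor do we treat rough energy-supercritical nonlinearities when $d\geq4$.

The proof begins, as in \cite{KMV1, KMV2}, with the concentrating data \eqref{data}. These freeze $F$ at $(t_0,x_0)$ and give access to the Born approximation
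\[
\iint\bar w\,F(t_0,x_0,v)\,dx\,dt
\]
for free solutions $v,w$. In place of deconvolution, we linearize in $v$ and use the completeness of products of free solutions, an approach familiar from inverse boundary problems \cite{Isakov}. (Expansions of the scattering map about a nonzero state are also used in \cite{Sun}.) This determines $\partial_uF$, which is enough in the gauge-invariant case.

In general it is not enough. Powers of $\bar u$ are non-resonant, as is well known from the method of normal forms \cite{Shatah, Cohn}. For $F=c\bar u^k$ the Born approximation vanishes identically, and the second Born term depends only on $|c|$. One must therefore reach the third Born term, although $F$ is merely Lipschitz. We do so in two steps. A high-velocity limit in the manner of Enss and Weder \cite{EW}, applied to the second Born term, shows that $F$ and $\tilde F$ are \emph{both} antiholomorphic wherever they differ. We then show that the rest of space-time has a negligible effect on certain interactions of transversal waves. This reduces matters to analytic nonlinearities, whose Taylor coefficients can be compared in the spirit of \cite{MS, CG}.

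Section~\ref{S:prelim} fixes notation, and Section~\ref{S:scat} contains the proof of Theorem~\ref{T:scat}. In Section~\ref{S:red} we show that $F-\tilde F$ is antiholomorphic, which reduces Theorem~\ref{T} to Theorem~\ref{T:key}. The latter is proved in Section~\ref{S:key}. Section~\ref{S:special} treats gauge-invariant nonlinearities.

\section{Preliminaries}\label{S:prelim}

The notation $A\lesssim_MB$ means $A\leq C(M)B$, and $O(\eps^\infty)$ means $O(\eps^n)$ for every $n$. We put $z=(t,x)$, write $\iint$ for integration over $\R\times\R^d$, and write $dA$ for area measure on $\C$. For $f:\C\to\C$, the real derivative is $df(b)[\beta]=f_u(b)\beta+f_{\bar u}(b)\bar\beta$. We usually abbreviate $F(z,u(z))$ to $F(u)$. In order to cover wave operators, \emph{from now on an admissible nonlinearity is allowed to be discontinuous across $t=0$}.

We normalize the Fourier transform by $\varphi(x)=\int e^{ix\cdot\xi}\hat\varphi(\xi)\,d\xi$. A \emph{free wave} is a function $e^{it\Delta}\varphi$ with $\varphi$ Schwartz, and its \emph{spectrum} is $\supp\hat\varphi$. Let $\Sz$ be the set of $\varphi$ with $\hat\varphi\in C_c^\infty(\R^d\setminus\{0\})$, and let $\V$ be the set of the corresponding free waves.

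The Duhamel operator and its adjoint are
\[
\G f(t)=-i\int_{-\infty}^te^{i(t-t')\Delta}f(t')\,dt',\qquad \G^*f(t)=i\int_t^\infty e^{i(t-t')\Delta}f(t')\,dt'.
\]
For $\rho\geq2$, put $\theta(\rho)=d(\frac12-\frac1\rho)$. When $\rho<\infty$ and $\theta(\rho)<1$, we define $Y_\rho=L_t^{2/\theta(\rho)}L_x^\rho$ and let $Y_\rho'$ be the space with the dual exponents.

\begin{lemma}[Dispersive and Strichartz estimates; see \cite{Caz}]
For $2\leq\rho\leq\infty$ we have $\|e^{it\Delta}\varphi\|_{L^\rho}\lesssim|t|^{-\theta(\rho)}\|\varphi\|_{L^{\rho'}}$. Whenever $Y_\rho$ and $Y_{\tilde\rho}$ are defined,
\[
\|e^{it\Delta}\varphi\|_{Y_\rho}\lesssim\|\varphi\|_{L^2}\qtq{and}\|\G f\|_{Y_\rho}+\|\G^*f\|_{Y_\rho}\lesssim\|f\|_{Y_{\tilde\rho}'}.
\]
\end{lemma}

The next lemma follows by repeated integration by parts in $\xi$.

\begin{lemma}[Non-stationary phase]\label{L:nsp}
Let $v=e^{it\Delta}\varphi$ have spectrum in a fixed compact subset of a bounded open set $O$. Then for all $\alpha$ and $n$,
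\[
|\partial_z^\alpha v(z)|\lesssim\langle z\rangle^{-n}\qtq{for}x\notin2tO,
\]
with a constant bounded by a multiple of $\|\hat\varphi\|_{C^n}$. In particular, if $v$ and $w$ have disjoint compact spectra, then $v\bar w$ is a Schwartz function on $\R\times\R^d$.
\end{lemma}

\section{Small data scattering}\label{S:scat}

We use a variant of the argument of Strauss \cite{St81}. First we specify the class of solutions.

\begin{definition}\label{D:sol}
A \emph{scattering solution} with incoming state $u_-\in L^2$ is a function $u$ that belongs to every $Y_\rho$, satisfies $u=e^{it\Delta}u_-+\G F(u)$, and has the following property. The Lipschitz constant of $F(z,\cdot)$ on the disk of radius $|u(z)|$ is bounded by a finite sum of functions of $z$, each lying in a space $L_t^bL_x^c$ with $\frac2b+\frac dc=2$ and $1<b,c<\infty$.
\end{definition}

Decreasing $p$ in \eqref{vanish}, we may assume that $p\leq\frac4d$ and that the same $p$ serves for $F$ and $\tilde F$. Set $r=p+2$ and $\theta=\theta(r)$. Then
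\begin{equation}\label{exps}
0<\theta<1<(p+1)\theta\qtq{and}(p+2)\theta=\tfrac{dp}2,
\end{equation}
where $(p+1)\theta>1$ is equivalent to $p>p_*$. In all cases we put $Z=Y_r'$.

In types (A) and (C), let $m=1$ and $m=2d$, respectively. Put $q=\infty$, $K(u)=|u|^p$, $Y=Y_r$, and
\[
\|f\|_X=\sup_t\,\langle t\rangle^\theta\|f(t)\|_{W^{m,r}},\qquad\|f\|_{X_*}=\sup_t\,\langle t\rangle^{(p+1)\theta}\|f(t)\|_{W^{m,r'}}.
\]
Here $X\subset L^\infty_{t,x}$; when $d=3$ this uses $p>1$.

In type (B), put $m=1$, $q=\frac4{d-2}$, and $K(u)=|u|^p+|u|^q$. Fix $r_1\in(r,\frac{2d}{d-2})$ close to the upper endpoint, so that $\theta_1:=\theta(r_1)$ is close to $1$. Put $Y=Y_r\cap Y_{r_1}$ and
\begin{align*}
\|f\|_X&=\sup_t\bigl[\|f(t)\|_{H^1}+\langle t\rangle^\theta\|f(t)\|_{W^{1,r}\cap W^{1,r_1}}\bigr],\\
\|f\|_{X_*}&=\sup_t\bigl[\langle t\rangle^{(p+1)\theta}\|f(t)\|_{W^{1,r'}}+\langle t\rangle^{1+\theta-\theta_1}\|f(t)\|_{W^{1,r_1'}}\bigr].
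\end{align*}

All suprema are essential suprema. Free waves belong to $X$. Moreover $X_*\subset Z$ and $X\subset Y$; in type (B) the latter uses $\theta>\frac1{p+1}\geq\frac12$. If $\|f\|_X,\|g\|_X\leq M$, then pointwise
\begin{equation}\label{lip}
|F(f)-F(g)|\lesssim_M[K(f)+K(g)]\,|f-g|.
\end{equation}

\begin{lemma}\label{L:est}
The operator $\G$ is bounded from $X_*$ to $X$. If $\|f\|_X\leq M$, then
\begin{equation}\label{nonlin}
\|F(f)\|_{X_*}\lesssim_M\|f\|_X^{p+1}\qtq{and}\|K(f)g\|_Z\lesssim_M\|f\|_X^p\|g\|_Y.
\end{equation}
For every finite $j\in[p+1,q+1]$,
\begin{equation}\label{decay}
\|f(t)\|_{L^{jr'}}\lesssim\langle t\rangle^{-\theta}\|f\|_X.
\end{equation}
If in addition $j$ is an integer and $c\in L_t^\infty W_x^{m,\infty}$, then
\begin{equation}\label{multi}
\begin{aligned}
\|cf_1\cdots f_j\|_{X_*}&\leq C^j\|c\|_{L_t^\infty W_x^{m,\infty}}\textstyle\prod_{i\leq j}\|f_i\|_X,\\
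\|f_1\cdots f_{j-1}g\|_Z&\leq C^j\|g\|_Y\textstyle\prod_{i<j}\|f_i\|_X.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\G$ follows from the dispersive estimate, because both
\[
\int|t-t'|^{-\theta}\langle t'\rangle^{-(p+1)\theta}\,dt'\qtq{and}\int|t-t'|^{-\theta_1}\langle t'\rangle^{-(1+\theta-\theta_1)}\,dt'
\]
are $O(\langle t\rangle^{-\theta})$. The $H^1$ part in type (B) follows from the Strichartz estimates. In every type, H\"older's inequality gives
\begin{equation}\label{H1}
\||f|^pg\|_{L_x^{r'}}\leq\|f\|_{L_x^r}^p\|g\|_{L_x^r}\leq\langle t\rangle^{-p\theta}\|f\|_X^p\|g\|_{L_x^r}.
\end{equation}
As $p\theta>1-\theta$, we deduce $\||f|^pg\|_Z\lesssim\|f\|_X^p\|g\|_{Y_r}$.

In type (A), these bounds and the chain rule give \eqref{nonlin}. The embedding $W^{1,r}\subset L^r\cap L^\infty$ gives \eqref{decay}. It also gives \eqref{multi}, on placing $j-1$ undifferentiated factors in $L^{(j-1)r/p}_x$.

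In type (C), $F$ and its $x$-derivatives vanish to second order at $u=0$. So each derivative of $F(f)$ of order at most $2d$ is bounded by a sum of products of at least two factors $|\partial^\alpha f|$, at most one of which has $|\alpha|>d$. We place the factor of highest order in $L^r$, a second in $L^{r/p}$, and the others in $L^\infty$. This is possible since $p\leq1$ and $W^{d,r}\subset L^r\cap L^\infty$. It proves \eqref{nonlin}, and the same reasoning gives \eqref{decay} and \eqref{multi}.

In type (B), the exponent $\rho=(p+1)r_1'$ lies in $(2,r)$, since $p>\frac2d$. Interpolation gives $\|f(t)\|_{W^{1,\rho}}\lesssim\langle t\rangle^{-\theta(\rho)}\|f\|_X$. As $(p+1)\theta(\rho)=\frac{dp}2-\theta_1>1+\theta-\theta_1$, we obtain
\begin{equation}\label{H2}
\bigl\||f|^p(|g|+|\nabla g|)\bigr\|_{L_x^{r_1'}}\lesssim\langle t\rangle^{-(1+\theta-\theta_1)}\|f\|_X^p\|g\|_X.
\end{equation}
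Next let $\rho_0=\frac{dq}{\theta+\theta_1}$ and $\rho_1=\frac{dq}{2\theta_1}$, so that $r_1<\rho_1<\rho_0$. At $\theta_1=1$, the inequality $\frac1{\rho_0}>\frac1{r_1}-\frac1d$ reads $(1-\theta)(d-2)<4$, which holds because $1-\theta<p\leq\frac4d$. Hence $W^{1,r_1}\subset L^{\rho_0}\cap L^{\rho_1}$ for our choice of $r_1$, and so
\begin{equation}\label{H3}
\||f|^qg\|_{L_x^{r'}\cap L_x^{r_1'}}\lesssim\|f\|_{L_x^{\rho_0}\cap L_x^{\rho_1}}^q\|g\|_{L_x^{r_1}}\lesssim\langle t\rangle^{-q\theta}\|f\|_X^q\|g\|_{L_x^{r_1}}.
\end{equation}
Since $q>p$ and $q\theta>1-\frac12(\theta+\theta_1)$, the estimates \eqref{H1}--\eqref{H3} yield \eqref{nonlin}. With $g=f$ they give the two endpoints of \eqref{decay}, and the rest follows by interpolation. For \eqref{multi}, normalize $\|f_i\|_X=1$ and use $|f_1\cdots f_{j-1}|\leq\sum_iK(f_i)$.
\end{proof}

Given a base point $z_0=(t_0,x_0)$ and $0<\eps\leq1$, we write
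\[
F^\eps(t,x,u)=F(t_0+\eps t,x_0+\sqrt\eps x,u)\qtq{and}F_0(u)=F(z_0,u).
\]
The functions $F^\eps$ satisfy the bounds of Definition~\ref{D:adm} uniformly in $\eps$ and $z_0$. In these variables, \eqref{nls} with incoming state \eqref{data} becomes
\begin{equation}\label{scaled}
u=v+\eps\G F^\eps(u),\qquad v=e^{it\Delta}\varphi.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:scat}]
Multiplication by a function in one of the spaces $L_t^bL_x^c$ of Definition~\ref{D:sol} maps $Y_\rho$ to $Y_\rho'$, where $1-\frac2\rho=\frac1c$. So $F(u)$ is a finite sum of elements of dual Strichartz spaces, and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\pm\infty$. For uniqueness, divide $\R$ into finitely many intervals on which all the $L_t^bL_x^c$ norms attached to two solutions are small. Then apply the Strichartz estimates to the difference on each interval in turn.

Suppose $\|v\|_X\leq M$ and $\eps\|v\|_X^p$ is small depending on $M$. By \eqref{lip} and Lemma~\ref{L:est}, the right side of \eqref{scaled} preserves the set $\{\|u-v\|_X\leq\|v\|_X\}$ and is a contraction there in the norm of $Y$. This set is complete, by weak lower semicontinuity of norms. The fixed point is Lipschitz in $v$ with respect to the norm of $Y$, and it satisfies
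\begin{equation}\label{close}
\|u-v\|_X\lesssim_M\eps.
\end{equation}
Every fixed point in $X$ is a scattering solution, by the Strichartz estimates and the bounds on $|u|^p$ in $L_x^{r/p}$ and on $|u|^q$ in $L_x^{\rho_0/q}$ found above. The two existence claims follow by taking $\eps=1$ with $v$ small, and by taking $\eps$ small.
\end{proof}

\section{Reduction to an antiholomorphic difference}\label{S:red}

Henceforth base points satisfy $t_0\neq0$. For free waves $v,w$ and small $\eps$, we define
\[
I_\eps(F;v,w)=\iint\bar w\,F^\eps(u),\qquad\text{where $u$ solves \eqref{scaled}}.
\]
The outgoing state of $u$ is $\varphi-i\eps\int e^{-it\Delta}F^\eps(u)\,dt$. So if $S_F$ and $S_{\tilde F}$ coincide at \eqref{data}, then
\begin{equation}\label{equal}
I_\eps(F;v,w)=I_\eps(\tilde F;v,w)\qtq{for all free waves}w.
\end{equation}
As $\eps\to0$, the $H^s$ norm of \eqref{data} tends to $0$ if $0\leq s<\frac d2$, uniformly for $\varphi$ in bounded sets. If $s=\frac d2$, it tends to $\|\varphi\|_{\dot H^{d/2}}$.

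\begin{lemma}\label{L:born}
As $\eps\to0$, we have $F^\eps(u)\to F_0(v)$ in $Z$. Consequently,
\[
I_\eps(F;v,w)\to\iint\bar wF_0(v)\qtq{and}\eps^{-1}(u-v)\to\G F_0(v)\ \text{ in }Y.
\]
\end{lemma}

\begin{proof}
By \eqref{lip}, \eqref{nonlin}, and \eqref{close}, we have $\|F^\eps(u)-F^\eps(v)\|_Z\lesssim\eps$. Also $F^\eps(v)\to F_0(v)$ pointwise, with a multiple of $|v|^{p+1}\in Z$ as a majorant.
\end{proof}

The next lemma identifies the kernel of the Born approximation; the converse inclusion is part of Lemma~\ref{L:heat}.

\begin{lemma}\label{L:kernel}
Let $f:\C\to\C$ be locally Lipschitz, with $f(0)=0$ and $|df(u)|\lesssim|u|^p$ near zero for some $p>\frac2d$. Suppose that for some $\eta>0$,
\begin{equation}\label{born0}
\iint\bar wf(v)=0\quad\text{for all free waves $v,w$ with }\|v(0)\|_{\dot H^{d/2}}<\eta.
\end{equation}
Then $f$ is antiholomorphic.
\end{lemma}

\begin{proof}
Let $\kappa\in C_c^\infty(\{0<|\lambda|<1\})$. The function $u\mapsto\int\kappa(\lambda)f(\lambda u)\,dA(\lambda)$ satisfies the same hypotheses as $f$. It is smooth away from zero with derivative $O(|u|^p)$ near zero, so it is $C^1$. As $f$ is a locally uniform limit of such functions, we may assume $f\in C^1$.

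Replace $v$ by $v+\zeta h$ in \eqref{born0}, where $h$ is a free wave, and apply $\partial_\zeta$ at $\zeta=0$. This is legitimate because $\int(|v|+|h|)^p|hw|\,dx\lesssim\langle t\rangle^{-dp/2}$. With $Q=f_u(v)$, we obtain
\[
\iint Q\,h\bar w=0\qtq{for all free waves}h,w.
\]
Let $h,w$ have disjoint compact spectra, so that $\Psi=h\bar w$ is Schwartz. Translates of free waves are free waves, so $Q*\Psi(-\,\cdot)=0$. Hence the tempered distribution $\hat Q$ vanishes near $(-\tau,-\xi)$ whenever $\hat\Psi(\tau,\xi)\neq0$. For $\xi\neq0$, the number $\hat\Psi(\tau,\xi)$ is a positive multiple of the integral of
\[
\widehat{h(0)}(\xi'+\xi)\,\overline{\widehat{w(0)}(\xi')}\qtq{over}\{\xi':2\xi\cdot\xi'=-\tau-|\xi|^2\}.
\]
Pick $\xi'$ on this hyperplane, and let $\widehat{h(0)}$ and $\widehat{w(0)}$ be narrow nonnegative bumps at $\xi'+\xi$ and $\xi'$. Then $\hat\Psi(\tau,\xi)>0$. It follows that $\hat Q$ is supported in $\{\xi=0\}$.

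Since $Q$ is bounded, it must be independent of $x$. Since $Q\to0$ as $|x|\to\infty$, it vanishes. Finally, $v(0,0)$ can be any complex number, because $H^{d/2}$ does not embed in $L^\infty$. Thus $f_u\equiv0$.
\end{proof}

Applying Lemmas~\ref{L:born} and~\ref{L:kernel} to \eqref{equal}, with $f=F_0-\tilde F_0$, gives the following.

\begin{proposition}\label{P:first}
Let $F,\tilde F$ be admissible and of the same type, and let $0\leq s\leq\frac d2$. If $S_F$ and $S_{\tilde F}$ agree near zero in $H^s$, then $F(z,\cdot)-\tilde F(z,\cdot)$ is antiholomorphic for every $z$ with $t\neq0$.
\end{proposition}

It remains to exclude such a difference.

\begin{theorem}\label{T:key}
Let $F,\tilde F$ be admissible and of the same type, with $D:=F-\tilde F$ antiholomorphic in $u$ for $t\neq0$. If $S_F$ and $S_{\tilde F}$ agree near zero in $H^s$ for some $0\leq s<\frac d2$, then the open set
\[
U=\{z:t\neq0\text{ and }D(z,\cdot)\not\equiv0\}
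\]
is empty.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T}]
Proposition~\ref{P:first} and Theorem~\ref{T:key} give $F=\tilde F$ for $t\neq0$, and continuity takes care of $t=0$. For the wave operators, apply the same argument to $1_{\{t>0\}}F$ and $1_{\{t>0\}}\tilde F$.
\end{proof}

\section{Proof of Theorem~\ref{T:key}}\label{S:key}

The hypotheses of Theorem~\ref{T:key} are in force throughout this section. Thus \eqref{equal} holds for all small $\eps$, uniformly for $v(0)$ in bounded sets of Schwartz functions. We first show that $F$ and $\tilde F$ are antiholomorphic over $U$, and then compare their Taylor coefficients.

We begin with a formula that expresses non-resonance through the heat semigroup.

\begin{lemma}\label{L:heat}
Let $g$ be entire on $\C^l$ with $|g(a)|\lesssim|a|^{p+1}$ near zero. Let $\mathbf v\in\V^l$ and $f=\overline{g(\mathbf v)}$. Then $\int_\R e^{-it\Delta}f(t)\,dt=0$, and
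\begin{equation}\label{heat}
\G f(t)=\G^*f(t)=-\int_0^\infty e^{\sigma\Delta}\,\overline{g(e^{\sigma\Delta}\mathbf v(t))}\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The function $V=e^{\sigma\Delta}\mathbf v(t)$ satisfies $i\partial_t\bar V=\Delta\bar V=\partial_\sigma\bar V$. Since $g$ is holomorphic, $i\partial_t\overline{g(V)}=\partial_\sigma\overline{g(V)}$. So the integrand $\Psi$ in \eqref{heat} obeys $(i\partial_t+\Delta)\Psi=\partial_\sigma\Psi$. It decays exponentially in $\sigma$ in every Sobolev norm, because the spectra avoid the origin. Therefore the right side $R$ of \eqref{heat} solves $(i\partial_t+\Delta)R=f$. Moreover, $\|R(t)\|_{L^2}\lesssim\|\mathbf v(t)\|_{L^\infty}^p\to0$ as $t\to\pm\infty$. All claims now follow from Duhamel's formula.
\end{proof}

By density, the identity $\int e^{-it\Delta}f\,dt=0$ extends to all free waves. Only the case of $\V$ is used below.

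Fix $z_0\in U$ and write $D_0=F_0-\tilde F_0=\bar g$, where $g$ is entire and $g\not\equiv0$. For $\varphi\in\Sz$, put
\[
R[\varphi]=-\int_0^\infty e^{\sigma\Delta}\,\overline{g(e^{\sigma\Delta}\varphi)}\,d\sigma.
\]

\begin{lemma}\label{L:dense}
For $\varphi,P\in\Sz$, $\rho\in\{1,\infty\}$, and $0<\ell\leq1$,
\begin{equation}\label{bump}
\|R[\varphi+P(\cdot/\ell)]-R[\varphi]\|_{L^\rho}\lesssim_{\varphi,P}\ell^{2+\frac d\rho}.
\end{equation}
The pairs $(\varphi(0),R[\varphi](0))$ with $\varphi\in\Sz$ are dense in $\C^2$.
\end{lemma}

\begin{proof}
The heat semigroup is a contraction on $L^\rho$, the function $g$ is locally Lipschitz, and $\|e^{\sigma\Delta}[P(\cdot/\ell)]\|_{L^\rho}\lesssim\ell^{d/\rho}e^{-c\sigma/\ell^2}$. This gives \eqref{bump}.

As $P(0)$ is arbitrary, the closure of the set of pairs contains $\C\times\{R[\varphi](0)\}$ for every $\varphi$. Take $\varphi\neq0$ with $\hat\varphi\geq0$, and write $g(a)=\sum g_ja^j$. The coefficient of $\zeta^j$ in the entire function $\zeta\mapsto\overline{R[\zeta\varphi](0)}$ is
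\[
-g_j\int\frac{\hat\varphi(\xi_1)\cdots\hat\varphi(\xi_j)}{\sum|\xi_i|^2+|\sum\xi_i|^2}\,d\xi_1\cdots d\xi_j.
\]
So this function is not constant, and its range is dense.
\end{proof}

Since $F$ is only Lipschitz, we compute the second Born term after averaging over the data. Note that a nonzero free wave $h$ with compact spectrum is real analytic, hence nonzero almost everywhere. Thus $dF_0(v_0+\zeta h)$ is defined for almost every $(\zeta,z)$.

\begin{lemma}\label{L:second}
Let $v_0,h,w\in\V$ with $h\neq0$, let $\kappa\in C_c^\infty(\C)$, and put $v=v_0+\zeta h$. Then
\begin{equation}\label{second}
\int_\C\partial_\zeta\kappa\iint\bar w\,\Bigl\{dF_0(v)\bigl[\G D_0(v)\bigr]+dD_0(v)\bigl[\G\tilde F_0(v)\bigr]\Bigr\}\,dA(\zeta)=0.
\end{equation}
\end{lemma}

\begin{proof}
For $n\in L^1(\supp\kappa;Y)$ with $\sup_\zeta\|\eps n\|_X\leq1$, let
\[
Q_\eps(n)=\int_\C\partial_\zeta\kappa\iint\bar w\,\frac{F^\eps(v+\eps n)-F^\eps(v)}\eps\,dA.
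\]
Define $Q_0$ on all of $L^1(\supp\kappa;Y)$ by using $dF_0(v)[n]$ in place of the quotient. By \eqref{lip} and \eqref{nonlin}, these functionals are Lipschitz in the norm of $L^1(\supp\kappa;Y)$, uniformly in $\eps$.

Suppose that $n$ is a simple function of $\zeta$ with values in $C_c^\infty(\R\times\R^d)$. For fixed $z$ and $\beta\in\C$, the functions $b\mapsto\eps^{-1}[F^\eps(z,b+\eps\beta)-F^\eps(z,b)]$ are locally bounded uniformly in $\eps$. They converge to $dF_0(b)[\beta]$ in distributions, as one sees by moving the difference quotient onto the test function. Hence they converge weak-$*$ in $L^\infty$ on bounded sets. When $h(z)\neq0$, the substitution $b=v_0(z)+\zeta h(z)$ shows that the $\zeta$-integral converges. Dominated convergence in $z$ then gives $Q_\eps(n)\to Q_0(n)$.

Such $n$ are dense. By Lemma~\ref{L:born} and \eqref{close}, we have $\eps^{-1}(u-v)\to\G F_0(v)$ in $L^1(\supp\kappa;Y)$. Therefore
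\[
\frac1\eps\int_\C\partial_\zeta\kappa\,\Bigl[I_\eps(F;v,w)-\iint\bar wF^\eps(v)\Bigr]dA\longrightarrow\int_\C\partial_\zeta\kappa\iint\bar w\,dF_0(v)[\G F_0(v)]\,dA.
\]
The left side does not change when $F$ is replaced by $\tilde F$. This follows from \eqref{equal} and from $\int\partial_\zeta\kappa\,D^\eps(z,v(z))\,dA=0$, which holds because $D$ is antiholomorphic. Subtracting the two limits gives \eqref{second}.
\end{proof}

\begin{proposition}\label{P:anti}
For every $z_0\in U$, both $F_0$ and $\tilde F_0$ are antiholomorphic.
\end{proposition}

\begin{proof}
Let $v_0=e^{it\Delta}\varphi\in\V$, let $\kappa$ be radial, and let $\omega$ be a unit vector. Let $h\neq0$ and $w$ be free waves with compact spectra. Put
\[
h_N(t,x)=e^{i(N\omega\cdot x-N^2t)}h(t,x-2Nt\omega),
\]
and define $w_N$ likewise. For large $N$ these belong to $\V$, and we apply \eqref{second} with $v=v_0+\zeta h_N$ and $w_N$. Uniformly in $N$ and $\zeta\in\supp\kappa$, we have $|v|\lesssim1$, $\|v(t)\|_{L^r}\lesssim\langle t\rangle^{-\theta}$, and, by the Strichartz estimates,
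\[
\|e^{\sigma\Delta}h_N\|_Y+\|e^{\sigma\Delta}w_N\|_Y\lesssim e^{-\sigma N^2/2}.
\]
Let $R_0=\G D_0(v_0)$, so that $R_0(0,\cdot)=R[\varphi]$. Lemma~\ref{L:heat} yields
\[
\|\G D_0(v)-R_0\|_Y+\bigl\|\G^*\bigl[\,\overline{w_Ng'(v)}\,\bigr]\bigr\|_Y\lesssim N^{-2}.
\]
The second term in \eqref{second} has space-time integral $\iint\overline{\tilde F_0(v)}\,\G^*[\,\overline{w_Ng'(v)}\,]$, which is $O(N^{-2})$. In the first term we may replace $\G D_0(v)$ by $R_0$ at the same cost, by H\"older's inequality as in \eqref{H1}. Thus
\begin{equation}\label{Xi}
\iint\bar w_N\,\Xi(v_0,h_N,R_0)=O(N^{-2}),
\end{equation}
where
\[
\Xi(b,a,R):=\int_\C\partial_\zeta\kappa\;dF_0(b+\zeta a)[R]\,dA(\zeta)\qtq{for}a\neq0.
\]
The function $\Xi$ is continuous, and it is $O(|R|)$ for bounded $a,b$. Since $\kappa$ is radial, $\Xi(b,e^{i\vartheta}a,R)=e^{i\vartheta}\Xi(b,a,R)$. So the oscillating factors in \eqref{Xi} cancel.

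Substitute $t=\tau/N$ and $x=y+2\tau\omega$ in \eqref{Xi} to obtain
\begin{equation}\label{Xi2}
\iint\overline{w(\tfrac\tau N,y)}\;\Xi\bigl(v_0(\tfrac\tau N,x),h(\tfrac\tau N,y),R_0(\tfrac\tau N,x)\bigr)\,dy\,d\tau=O(N^{-1}).
\end{equation}
The functions $w$ and $R_0$ are bounded, and for some $C_0$ both are $O(\langle x\rangle^{-n})$ on $\{|x|\geq C_0|t|\}$, for every $n$. For $w$ this is Lemma~\ref{L:nsp}. For $R_0$, that lemma gives the same bounds for $e^{\sigma\Delta}v_0$ with an extra factor $e^{-c\sigma}$, and we insert these in \eqref{heat}, splitting the heat convolution at distance $|x|/2$. Since $\max\{|x|,|y|\}\geq|\tau|$, the integrand in \eqref{Xi2} is $O((1+|y|+|\tau|)^{-n})$ uniformly for $N\geq C_0$. Dominated convergence gives
\[
\int\overline{w(0,y)}\int_\R\Xi\bigl(\varphi(y+2\tau\omega),h(0,y),R[\varphi](y+2\tau\omega)\bigr)\,d\tau\,dy=0.
\]

The inner integral is bounded in $y$ and continuous where $h(0,y)\neq0$. As $w$ is arbitrary, it vanishes at all such points. Given $y$, choose $h$ with $h(0,y)=1$. Integration by parts shows that $\Xi(b,1,R)=-d\Phi(b)[R]$, where $\Phi=\kappa*\partial_uF_0$ is smooth. We conclude that the continuous, rapidly decaying function
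\begin{equation}\label{xray}
x\mapsto d\Phi(\varphi(x))\bigl[R[\varphi](x)\bigr]
\end{equation}
has integral zero over every line, for every $\varphi\in\Sz$.

If $d\geq2$, the Fourier transform of \eqref{xray} vanishes on every hyperplane through the origin. So \eqref{xray} is zero, and Lemma~\ref{L:dense} gives $d\Phi\equiv0$. Letting $\kappa$ run through an approximate identity, we see that $\partial_uF_0$ is constant. By \eqref{vanish}, it is zero.

If $d=1$, fix a nonzero real-valued $P\in\Sz$ and $\beta\in\C$. Subtract the integral of \eqref{xray} for $\varphi$ from that for $\varphi+\lambda\beta P(\cdot/\ell)$, where $\lambda\in\R$. Divide by $\ell$ and let $\ell\to0$. By \eqref{bump},
\[
\int_\R\bigl\{d\Phi\bigl(\varphi(0)+\lambda\beta P(y)\bigr)-d\Phi(\varphi(0))\bigr\}\bigl[R[\varphi](0)\bigr]\,dy=0.
\]
Two derivatives at $\lambda=0$ give $d^3\Phi(\varphi(0))[\beta,\beta,R[\varphi](0)]=0$. Hence $d^3\Phi\equiv0$ by Lemma~\ref{L:dense}, and $\partial_uF_0$ is a polynomial in $u,\bar u$ of degree at most two. As $p>2$ when $d=1$, it is again zero.

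By Weyl's lemma, $F_0$ is antiholomorphic. So is $\tilde F_0=F_0-D_0$.
\end{proof}

Suppose from now on that $U\neq\emptyset$. For $z\in U$ we may write
\[
F(z,u)=\sum_jc_j(z)\bar u^j,\qquad c_j(z)=\frac1{2\pi}\int_0^{2\pi}F(z,e^{i\vartheta})e^{ij\vartheta}\,d\vartheta,
\]
and similarly for $\tilde F$. The coefficients are continuous, and they have $m$ derivatives in $x$ bounded uniformly in $j$. They vanish unless $p+1\leq j\leq q+1$. In particular only $j\geq2$ occurs, and type (B) requires $q\geq1$, that is, $d\leq6$.

Let $k$ be the least index for which $c_k$ or $\tilde c_k$ is not identically zero on $U$. Choose the base point $z_0\in U$ with $(c_k(z_0),\tilde c_k(z_0))\neq(0,0)$. Take $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ near $z_0$. Then $\chi F$ and $\chi\tilde F$ are admissible, and they are antiholomorphic at every point. Fix $h_1,h_2,w\in\V$ with pairwise disjoint spectra, and let
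\[
v=\zeta_1h_1+\zeta_2h_2,\qquad|\zeta_1|,|\zeta_2|\leq\delta_0.
\]

Consider the space of series $\sum u_{\alpha\beta}\zeta^\alpha\bar\zeta^\beta$ with norm $\sum\|u_{\alpha\beta}\|_X\delta_0^{|\alpha|+|\beta|}$. By \eqref{multi}, if $\delta_0$ is small, then \eqref{scaled} for $\chi F$ can be solved by contraction in this space, uniformly for $\eps\leq1$. Consequently,
\begin{equation}\label{series}
I_\eps(\chi F;v,w)=\sum a_{\alpha\beta}(\eps)\zeta^\alpha\bar\zeta^\beta\qtq{with}\sum|a_{\alpha\beta}(\eps)|\,\delta_0^{|\alpha|+|\beta|}\lesssim1.
\end{equation}
Define $\tilde a_{\alpha\beta}$ in the same way from $\chi\tilde F$. The next lemma says that the scattering map determines some of these coefficients to the required accuracy, however rough $F$ may be outside $U$.

\begin{lemma}\label{L:local}
If $\alpha_1>\beta_1$ and $\alpha_2>\beta_2$, then $a_{\alpha\beta}(\eps)-\tilde a_{\alpha\beta}(\eps)=o(\eps^2)$.
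\end{lemma}

\begin{proof}
Write $F^\eps=F^\circ+F^e$ with $F^\circ=(\chi F)^\eps$, and likewise for $\tilde F$. Let $u,\tilde u,u^\circ$ solve \eqref{scaled} for $F,\tilde F,\chi F$. Below, $\gamma$ is a small positive number, and all estimates are uniform in $\zeta$.

Let $E$ be the support of $1-\chi(t_0+\eps t,x_0+\sqrt\eps x)$, on which $|z|\gtrsim\eps^{-1/2}$. Put $T=c\eps^{-1/2}$ with $c$ small. By Lemma~\ref{L:nsp}, the functions $v$ and $w$ are $O(\langle z\rangle^{-n})$ on $E\cap\{|t|\leq T\}$, while $h_1h_2$ and $vw$ are $O(\langle z\rangle^{-n})$ everywhere. Since $v$ is bounded and $p\theta>1-\theta$, it follows from \eqref{H1} that
\begin{equation}\label{ext}
\|1_EK(v)f\|_Z\lesssim\eps^\gamma\|f\|_Y.
\end{equation}

\emph{Step 1: comparison of $u$ with $u^\circ$.} We have $K(u)\lesssim K(v)+K(u-v)$. So \eqref{ext}, \eqref{nonlin}, and \eqref{close} give
\[
\|F^e(v)\|_Z\lesssim\eps^\gamma\qtq{and}\|F^e(u)-F^e(v)\|_Z\lesssim\eps^{1+\gamma}.
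\]
From $u-u^\circ=\eps\G F^e(u)+\eps\G[F^\circ(u)-F^\circ(u^\circ)]$ we deduce, in turn,
\[
\|u-u^\circ\|_Y\lesssim\eps^{1+\gamma}\qtq{and}\|u-u^\circ-\eps\G F^e(v)\|_Y\lesssim\eps^{2+\gamma}.
\]
The segment from $u^\circ$ to $u$ lies in a small ball of $X$ and within $O(\eps)$ of $v$. By the second estimate in \eqref{multi},
\[
\bigl\|F^\circ(u)-F^\circ(u^\circ)-F^\circ_{\bar u}(v)\,\overline{(u-u^\circ)}\bigr\|_Z\lesssim\eps\|u-u^\circ\|_Y\lesssim\eps^{2+\gamma}.
\]
Altogether,
\begin{equation}\label{compare}
I_\eps(F;v,w)-I_\eps(\chi F;v,w)=\iint\bar wF^e(u)+\eps\iint\bar wF^\circ_{\bar u}(v)\,\overline{\G F^e(v)}+O(\eps^{2+\gamma}).
\end{equation}
The analogous formula holds for $\tilde F$.

\emph{Step 2: the second integral in \eqref{compare}.} Let $\nu=\alpha-\beta$, and define
\[
\Pi H(\zeta)=\frac1{4\pi^2}\int_{[0,2\pi]^2}H(e^{i\vartheta_1}\zeta_1,e^{i\vartheta_2}\zeta_2)\,e^{-i\nu\cdot\vartheta}\,d\vartheta.
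\]
As $\nu_1,\nu_2\geq1$, the operator $\Pi$ annihilates any function that is antiholomorphic in one of the two variables. The Lipschitz bound gives
\[
|F^e(v)-F^e(\zeta_1h_1)-F^e(\zeta_2h_2)|\lesssim1_E\min\{|h_1|,|h_2|\}\leq1_E|h_1h_2|^{1/2},
\]
which is $O(\eps^\infty)$ in $Z$. The contribution of $F^e(\zeta_1h_1)$ is antiholomorphic in $\zeta_2$, and that of $F^e(\zeta_2h_2)$ is antiholomorphic in $\zeta_1$. So the second integral in \eqref{compare} is $O(\eps^\infty)$ after $\Pi$ is applied.

\emph{Step 3: the first integral in \eqref{compare}.} We claim that
\begin{equation}\label{far}
\iint_E|w|\,|F^\eps(u)-\tilde F^\eps(\tilde u)|\lesssim\eps^{2+\gamma}.
\end{equation}
The region $|t|\leq T$ contributes $O(\eps^\infty)$. For the rest of this step, all integrals and all norms in $Y$ and $Z$ are taken over $|t|>T$.

Put $\bar p=\max\{p,1\}$, and let $\bar K$ be $K$ with $p$ replaced by $\bar p$. Since $D$ is antiholomorphic and $o(|u|)$ at zero, the Schwarz lemma gives $|D(z,u)|\lesssim|u|^2$ for $|u|\leq1$. Hence, for $f$ in a bounded subset of $X$, we have by \eqref{decay}
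\begin{equation}\label{Dbd}
|D^\eps(f)|\lesssim\bar K(f)|f|\qtq{and}\|\bar K(f)f\|_{L_x^{r'}}\lesssim\langle t\rangle^{-(\bar p+1)\theta}\|f\|_X^2.
\end{equation}
Let $\mu=(\bar p+2)\theta-1>0$. Writing $\tilde u=v+(\tilde u-v)$ and using the decay of $vw$, we find
\[
\iint|w|\,|D^\eps(\tilde u)|\lesssim\eps^2T^{-\mu}+O(\eps^\infty),
\]
which is acceptable.

It remains to treat $F^\eps(u)-F^\eps(\tilde u)$. The solutions $u$ and $\tilde u$ have the same incoming \emph{and} outgoing states. So $u-\tilde u$ is given by both $\G$ and $\G^*$ applied to $\eps[F^\eps(u)-F^\eps(\tilde u)+D^\eps(\tilde u)]$. Using $\G$ for $t<-T$ and $\G^*$ for $t>T$, we obtain
\[
\|u-\tilde u\|_Y\lesssim\eps\|u-\tilde u\|_Y+\eps\|D^\eps(\tilde u)\|_Z,
\]
and so $\|u-\tilde u\|_Y\lesssim\eps T^{\frac\theta2-\mu}$ by \eqref{Dbd}. Now
\[
|F^\eps(u)-F^\eps(\tilde u)|\lesssim[K(v)+K(u-v)+K(\tilde u-v)]\,|u-\tilde u|.
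\]
The function $|w|K(v)$ decays rapidly, and $\|w\|_{Y_r}\lesssim T^{-\theta/2}$. Thus \eqref{nonlin} and \eqref{close} give
\begin{equation}\label{far2}
\iint|w|\,|F^\eps(u)-F^\eps(\tilde u)|\lesssim\eps^{1+p}T^{-\mu}+O(\eps^\infty)\lesssim\eps^{1+p+\frac\mu2}.
\end{equation}
If $p\geq1$, which covers type (A), the exponent exceeds $2$. In type (C) we have $|dF|\lesssim|u|$ on bounded sets, and $|u-v|\lesssim\eps^{1-p}|u-v|^p$ and likewise for $\tilde u$. So $\eps^{1+p}$ improves to $\eps^2$ in \eqref{far2}, which suffices. In type (B) with $p<1$, we have $d\leq6$ and hence $p>p_*>\frac12$. Then \eqref{exps} gives
\[
p+\frac\mu2=p+\frac{3\theta-1}2>p+\frac3{2(p+1)}-\frac12=1+\frac{p(2p-1)}{2(p+1)}>1.
\]
This proves \eqref{far}.

\emph{Step 4: extraction of the coefficient.} By \eqref{equal} and Steps 1--3,
\[
H:=\Pi\bigl[I_\eps(\chi F;v,w)-I_\eps(\chi\tilde F;v,w)\bigr]=O(\eps^{2+\gamma}).
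\]
The coefficient of $\zeta^\alpha\bar\zeta^\beta$ in $H$ is $a_{\alpha\beta}-\tilde a_{\alpha\beta}$. Let $l=|\alpha|+|\beta|$ and $n\geq l$. By \eqref{series}, the Taylor polynomial of $H$ of degree $n$ is $O_n(\eps^{2+\gamma}+\delta^{n+1})$ on $\{|\zeta|\leq\delta\}$ for $\delta\leq\delta_0$. Since all norms on polynomials of degree at most $n$ are equivalent,
\[
|a_{\alpha\beta}-\tilde a_{\alpha\beta}|\lesssim_n\delta^{-l}(\eps^{2+\gamma}+\delta^{n+1}).
\]
Taking $\delta=\eps^{\gamma/(2l)}$ and $n$ large, we obtain the bound $O(\eps^{2+\gamma/2})$.
\end{proof}

The coefficients that we will use involve the integrals
\begin{align*}
\Gamma&=\iint\bar w\,\bar h_2^{k-2}\;\overline{\G(\bar h_1\bar h_2^{k-1})}\;\overline{\G(\bar h_2^k)},\\
\Gamma_j&=\iint\bar w\,\bar h_2^{k-1}\;\overline{\G(\bar h_1\bar h_2^{j-1})},\qquad j>k.
\end{align*}

\begin{lemma}\label{L:nonzero}
Each of $\Gamma$ and $\Gamma_j$ is nonzero for some $h_1,h_2,w\in\V$ with pairwise disjoint spectra.
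\end{lemma}

\begin{proof}
We take initial data with nonnegative Fourier transforms. By \eqref{heat}, the multilinear map $(f_1,\dots,f_l)\mapsto\overline{\G(\bar f_1\cdots\bar f_l)}$ has the negative symbol $-(\sum|\xi_i|^2+|\sum\xi_i|^2)^{-1}$.

Let $(n,n')=(2k,k-2)$ for $\Gamma$, and $(n,n')=(j,k-1)$ for $\Gamma_j$. Denote the frequency of $h_1$ by $\xi_1$, and those of the other waves inside $\G$ by $\xi_2,\dots,\xi_n$. Denote the frequency of $w$ by $\xi_0'$, and those of the remaining copies of $h_2$ by $\xi_1',\dots,\xi_{n'}'$. Integration in $x$ imposes $\sum\xi_i=\sum\xi_i'$, which we use to eliminate $\xi_0'$. What remains at time $t$ has the form
\[
\pm\int a\,e^{-it\Lambda},\qquad\Lambda=\sum|\xi_i|^2-\sum|\xi_i'|^2,\qquad0\leq a\in C_c^\infty.
\]
On $\supp a$ we have $\nabla_{\xi_1}\Lambda=2(\xi_1-\xi_0')\neq0$. So the integral in $t$ equals $\pm2\pi\int_{\{\Lambda=0\}}a\,|\nabla\Lambda|^{-1}\,dS$, which is nonzero if $a>0$ at one point of $\{\Lambda=0\}$.

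It therefore suffices to solve $\sum\xi_i=\sum\xi_i'$ and $\Lambda=0$ in nonzero frequencies, with each of $\xi_1$ and $\xi_0'$ different from all the others. We may then use narrow bumps at these frequencies. We take all frequencies on one axis. Let $l=n-n'-1\geq1$. If $l\geq2$, take $\xi_1=1-l$, $\xi_0'=1+l$, and all others equal to $2$. If $l=1$, then $n=k+1$ and $n'=k-1\geq1$. In this case take
\[
(\xi_1,\xi_2,\xi_3)=(3,5,-8),\qquad(\xi_0',\xi_1')=(7,-7),
\]
and all others equal to $5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:key}]
Suppose $U\neq\emptyset$, and let $k,z_0,\chi$ be as above. Write $P=(\chi F)^\eps$, and let primes denote $\partial_{\bar u}$. Put $n_1=\G P(v)$ and $n_2=\G[P'(v)\bar n_1]$. Iterating \eqref{scaled} twice gives
\[
I_\eps(\chi F;v,w)=\iint\bar w\Bigl\{P(v)+\eps P'(v)\bar n_1+\eps^2\bigl[\tfrac12P''(v)\bar n_1^2+P'(v)\bar n_2\bigr]\Bigr\}+O(\eps^3),
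\]
with the error measured in the norm of \eqref{series}. Here $P(v)$, $P'(v)$, and $P''(v)$ are power series in $\bar\zeta$ of order at least $k$, $k-1$, and $k-2$, respectively. The function $\bar n_1$ is a power series in $\zeta$ of order at least $k$. As $\eps\to0$, the coefficients of $P$ converge boundedly and pointwise to $c_j(z_0)$. So we may pass to the limit in each term, using \eqref{multi}, the Strichartz estimates, and dominated convergence.

Take $\alpha=(1,2k-1)$ and $\beta=(0,k-2)$. Among the displayed terms, only the one containing $P''$ has so low a degree in $\bar\zeta$, and only $c_k$ contributes to it. We find
\[
\eps^{-2}a_{\alpha\beta}(\eps)\to k^2(k-1)\,c_k(z_0)\,\overline{c_k(z_0)}^{\,2}\,\Gamma.
\]
The same holds for $\tilde F$. By Lemmas~\ref{L:local} and~\ref{L:nonzero}, $|c_k|^2c_k=|\tilde c_k|^2\tilde c_k$ at $z_0$. Hence $c_k(z_0)=\tilde c_k(z_0)$, and this number is nonzero by the choice of $z_0$.

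Now let $j>k$, and take $\alpha=(1,j-1)$ and $\beta=(0,k-1)$. The term $P(v)$ does not contribute, and
\[
\eps^{-1}a_{\alpha\beta}(\eps)\to kj\,c_k(z_0)\,\overline{c_j(z_0)}\,\Gamma_j.
\]
The same two lemmas give $c_j(z_0)=\tilde c_j(z_0)$. Thus $D(z_0,\cdot)\equiv0$, contradicting $z_0\in U$.
\end{proof}

\section{The gauge-invariant case}\label{S:special}

A gauge-invariant antiholomorphic function is zero. So for gauge-invariant nonlinearities Section~\ref{S:key} is not needed, and the hypotheses can be weakened further.

\begin{theorem}[Gauge-invariant case]\label{T:gauge}
Let $F$ and $\tilde F$ be gauge invariant, and assume one of the following:
\begin{itemize}
\item[(i)] $F$ and $\tilde F$ are admissible and of the same type.
\item[(ii)] $d\leq2$, and $F,\tilde F$ are locally Lipschitz functions of $u$ alone that vanish at zero and satisfy \eqref{vanish} for some $p>\frac2d$.
\end{itemize}
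Then the conclusions of Theorem~\ref{T:scat} hold, and those of Theorem~\ref{T} hold for all $0\leq s\leq\frac d2$.
\end{theorem}

\begin{proof}
Case (i) follows at once from Proposition~\ref{P:first}.

In case (ii), we may assume $p\leq\frac4d$. Choose $r\in(2,p+2]$ so close to $2$ that $\theta=\theta(r)<\frac{dp}2-1$. We use the standard vector field $J(t)=x+2it\nabla$; see \cite{Caz}. It satisfies
\[
J(t)e^{i(t-t')\Delta}=e^{i(t-t')\Delta}J(t')\qtq{and}J(t)=2it\,e^{i|x|^2/4t}\,\nabla\,e^{-i|x|^2/4t}.
\]
Put $K(u)=|u|^p$, $Y=Y_r$, $Z=Y_r'$, and
\begin{align*}
\|f\|_X&=\sup_t\,\langle t\rangle^\theta\bigl[\|f(t)\|_{W^{1,r}}+\|Jf(t)\|_{L^r}\bigr],\\
\|f\|_{X_*}&=\sup_t\,\langle t\rangle^{\frac{dp}2-\theta}\bigl[\|f(t)\|_{W^{1,r'}}+\|Jf(t)\|_{L^{r'}}\bigr].
\end{align*}
As $\theta<1<\frac{dp}2-\theta$, the dispersive estimate shows that $\G:X_*\to X$ is bounded.

Since $r>d$, the Gagliardo--Nirenberg inequality applied to $f$ and to $e^{-i|x|^2/4t}f$ gives $\|f(t)\|_{L^\rho}\lesssim\langle t\rangle^{-\theta(\rho)}\|f\|_X$ for $r\leq\rho\leq\infty$. In particular $X\subset L^\infty_{t,x}$, and the choice $\rho=\frac{pr}{r-2}$ yields
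\[
\||f|^pg\|_{L_x^{r'}}\leq\|f\|_{L_x^\rho}^p\|g\|_{L_x^r}\lesssim\langle t\rangle^{-(\frac{dp}2-2\theta)}\|f\|_X^p\|g\|_{L_x^r}.
\]
By gauge invariance, $|JF(f)|\lesssim_M|f|^p|Jf|$ when $\|f\|_X\leq M$. Since $\frac{dp}2-2\theta>1-\theta$, both estimates in \eqref{nonlin} follow.

The proofs of Theorem~\ref{T:scat} and Lemma~\ref{L:born} now apply unchanged, and Lemma~\ref{L:kernel} requires only $p>\frac2d$. So $F-\tilde F$ is antiholomorphic, and therefore zero.
\end{proof}

Neither range in case (ii) can be enlarged. We saw in the introduction that uniqueness fails for $s>\frac d2$. For $F=|u|^pu$ with $0<p\leq\frac2d$, nonzero solutions with regular, localized data are not asymptotically free \cite{St74, Barab}, so there is no scattering map of this kind to invert.

\end{document}
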